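\documentclass[preprint,aps,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{Tr}\,}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Iin}{I_{\rm in}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}
\title{Exact evaluation of the information transfer in a two-layer network, from the linear rise to saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Del Prete and Treves evaluated the mutual information between continuous+discrete stimuli and $M$ threshold-linear units driven by $N$ noisy inputs. Their replica symmetric formula retains only the linear term of the input information, and cannot describe saturation. Here we remove this limitation. For gaussian weights and $N\to\infty$ at fixed $M/N$, we prove that the output information is $(1+o(1))\min_\gamma[\Iin(\gamma)+N\Phi(\gamma)]$, where $\Iin(\gamma)$ is the full input information with the noise variance divided by $\gamma$, and $\Phi$ is explicit. The number of discrete correlates is arbitrary. Unlike the known formulas with an error $o(N)$, the result remains sharp when the information is finite or logarithmic in $N$. The network then acts by dividing the input noise variance by a number $q<1$, the unique root of a scalar equation. We prove this renormalization for any stimulus set of subextensive entropy whose mean responses are non-negative and nearly constant in norm. For a fixed number of correlates it gives the information with a vanishing absolute error.
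\end{abstract}

\maketitle

\section{Introduction}

A movement or a visual stimulus is often described by a few variables, such as a direction and a type, while it is coded by a large number of noisy neurons. The next stage of processing receives both the signal and the noise, mixed by the synapses and distorted by a threshold. One would like to know how much information about those few variables is left.

For a single population of units that are independent given the stimulus, the mutual information is well understood. It first rises linearly with the number $N$ of units \cite{ST,DT01}. It then saturates if the stimuli are discrete \cite{KS,Li}, and grows logarithmically if they have a continuous dimension \cite{CB,BN,D03}. These results do not apply to a second layer, whose units are correlated through the noise in their common inputs.

Del Prete and Treves \cite{DT02} studied such a second layer with the replica trick. They pointed out that their saddle point yields only the initial rise, and left the higher orders to future work. Replica symmetric formulas for the information about the {\em input activity} have since been proved \cite{RP,BKMMZ}, and extended to several layers \cite{Reeves,Gabrie}. These formulas carry an error $o(N)$. For a fixed stimulus set, the information about the {\em stimulus} is a difference of two such extensive quantities and is at most of order $\ln N$, so that it is lost in the error.

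What is the output information beyond the linear term? Can it be obtained from the information in input? Does the loss depend on the structure of the stimulus?

We answer these questions without replicas. We first evaluate what the outputs reveal about the input noise when the stimulus is known. We then use the log-concavity of the threshold-linear response, and the rotational symmetry of the weights, to compare the likelihood of competing stimuli with that of a gaussian channel. The outcome is the pair of bounds (\ref{sandwich}), valid for general stimulus sets, and the formula (\ref{final}) for the stimuli of \cite{DT02}.

\section{The model}

The stimulus $x=(\vartheta,s)$ is uniformly distributed over the circle and over $K$ discrete correlates. In units of the input noise $\sigma$, the input rates are $\eta=\mu(x)+z$, with $z$ a standard gaussian vector and
\begin{equation}
\mu_j(\vartheta,s)=a\left[\varepsilon^j_s\cos^{2m}\frac{\vartheta-\vartheta^0_j}{2}+(1-\varepsilon^j_s)\alpha\right],\qquad a=\eta^0/\sigma .
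\label{tuning}
\end{equation}
The quenched variables are independent. The $\vartheta_j^0$ are uniform, and the $\varepsilon_s^j$ have a common law on $[0,1]$ with non-zero variance. We take $\alpha\ge0$ and an integer $m\ge0$; if $m=0$ we exclude the trivial cases $\alpha=1$ and $K=1$. The outputs are
\begin{equation}
\xi_i=[\,b+A_i\cdot\eta+\sqrt\Delta\,\delta_i\,]^+,\qquad i=1,\dots,M,
\label{output}
\end{equation}
with independent $A_{ij}\sim{\cal N}(0,1/N)$ and $\delta_i\sim{\cal N}(0,1)$. In the notation of \cite{DT02}, $b=\xi^0/(\sigma\sqrt g)$ and $\Delta=\sigma_\delta^2/(g\sigma^2)$, where $g=C\sigma_J^2$. The average over the dilution in \cite{DT02} keeps only the variance of the weights, which amounts to using the gaussian ensemble (\ref{output}).

We let $N\to\infty$ with $M/N\to r\in(0,\infty)$, keeping fixed $b$, $\Delta>0$, $\alpha$, $m$ and the law of $\varepsilon$. The number $K$ may depend on $N$ in any way. So may the amplitude $a$, provided that it is bounded and not exponentially small: $\ln(1/a)=o(N)$.

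With $Y=(A,\xi)$, the two quantities to be compared are, in nats,
\begin{equation}
I=I(x;Y)=I(x;\xi|A),\qquad \Iin(\gamma)=I(x;\sqrt\gamma\,\mu(x)+z).
\end{equation}
For the model (\ref{tuning}) both are averaged over the tuning curves. The actual input information is $\Iin(1)$. We set $\Lambda_1=\E\mu_j(x)^2$ and $\Lambda_2=\E\mu_j(x)\mu_j(x')$, with $x'$ an independent stimulus. From now on $c$ and $C$ are positive constants independent of $N$, and $\langle\cdot\rangle$ is a posterior average.

Let $\phi$ and $G$ be the standard gaussian density and distribution function. Given the field $u=A_i\cdot\eta$, the likelihood of an output is $e^{-V(\xi,u)}$, with
\begin{equation}
V(\xi,u)=\frac{(\xi-b-u)^2}{2\Delta}+\frac12\ln2\pi\Delta\quad(\xi>0),\qquad
V(0,u)=-\ln G\Big(-\frac{b+u}{\sqrt\Delta}\Big).
\end{equation}
Denoting derivatives in $u$ by primes, one has $0\le V''\le1/\Delta$ and $-C\le V\le C(1+\xi^2+u^2)$.

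Three standard facts will be used repeatedly. First, suppose that the data about $\eta$ include $y_t=t\eta+W_t$, with $W$ an independent Brownian motion. Let $\hat\eta_t$ and $\Sigma_t$ be the posterior mean and covariance. Let $\iota_t=\ln[p({\rm data}|\eta)/p({\rm data})]$ be the information density, whose mean is the mutual information. Then \cite{GSV,PP,VW}
\begin{equation}
d\iota_t=\tfrac12|\eta-\hat\eta_t|^2dt+(\eta-\hat\eta_t)\cdot dW_t,\qquad
\frac{d}{dt}\E\,\tr\Sigma_t=-\E\,\tr\Sigma_t^2 .
\label{immse}
\end{equation}
In particular $\Iin$ is non-decreasing and concave, and $\Iin(\gamma)/\gamma$ is non-increasing.

Second, let $\nu$ be a density such that the Hessian of $-\ln\nu$ is at least the identity. Then \cite{Ledoux}
\begin{equation}
\Var_\nu f\le\E_\nu|\nabla f|^2,\qquad
\ln\E_\nu e^{f-\E_\nu f}\le\tfrac12\sup|\nabla f|^2,\qquad
{\cal W}_2(\nu',\nu)^2\le\E_{\nu'}\Big|\nabla\ln\frac{\nu'}{\nu}\Big|^2,
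\label{lc}
\end{equation}
where ${\cal W}_2$ is the quadratic Wasserstein distance. Since $V$ is convex, this applies to the posterior of $z$ given $x$ and $Y$.

Third, consider any channel, with information $I$ and information density $\iota$. Draw $L$ independent stimuli from the prior, and let $I^{(L)}$ be the mean information about a uniformly chosen entry of this list. Then
\begin{equation}
I\ \ge\ I^{(L)}\ \ge\ -\E\ln\big(L^{-1}+e^{-\iota}\big).
\label{coding}
\end{equation}
This is the random coding argument \cite{Shannon}. The upper bound is data processing. The lower bound is Jensen's inequality over $x_2,\dots,x_L$ in $I^{(L)}=-\E\ln[L^{-1}\sum_lp(Y|x_l)/p(Y|x_1)]$.

\section{Replica symmetric solution for independent inputs}

\subsection{The saddle point equation}

Fix $\Lambda\ge0$ and $Q=1+\Lambda$. For $0\le v\le Q$ let $y\sim{\cal N}(0,Q-v)$, let $u\sim{\cal N}(y,v)$, and let $\xi$ be the response of one unit to the field $u$. Define $\Gamma(v)=I(u;\xi|y)$ and $S=\Var(u|y,\xi)$. By (\ref{lc}), $S\le v$.

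The variable $y$ is a gaussian observation of $u$ with signal-to-noise ratio $1/v-1/Q$. Hence (\ref{immse}) gives $\Gamma'=F/2$, with $F(v)=(v-\E S)/v^2$, and
\begin{equation}
\frac{dF}{d(1/v)}=\E\Big(1-\frac Sv\Big)^2>0,\qquad
\frac{d(vF)}{d(1/v)}=-\E\,S\Big(1-\frac Sv\Big)\le0 .
\end{equation}
Thus $\Gamma$ is strictly concave and $vF(v)$ is non-decreasing. The score of $\xi$ with respect to $y$ is $(\E[u|y,\xi]-y)/v$, so $F$ is a mean Fisher information. Explicitly,
\begin{equation}
F(v)=\frac1{\Delta+v}\int dt\,\phi(t)\,j\Big(\frac{b+t\sqrt{Q-v}}{\sqrt{\Delta+v}}\Big),\qquad
j(t)=G(t)-t\phi(t)+\frac{\phi(t)^2}{G(-t)},
\label{F}
\end{equation}
and $0<F\le1/\Delta$. The equation
\begin{equation}
q=r\,(1-q)\,F(1-q)
\label{q}
\end{equation}
has an increasing left side and a non-increasing right side. It has exactly one root $q\in(0,1)$, which is therefore continuous in $r,b,\Delta,\Lambda$.

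We now define
\begin{equation}
\Gamma^*(\rho)=\max_{0\le v\le Q}\Big[r\Gamma(v)-\frac{\rho v}2\Big],\qquad
\Psi(\rho)=\frac12\ln(1+\rho)+\Gamma^*(\rho),\qquad
\Phi(\gamma)=\Psi\Big(\frac\gamma{1-\gamma}\Big)-\min_{\rho\ge0}\Psi .
\label{Phi}
\end{equation}
The function $\Gamma^*$ is convex and vanishes for $\rho\ge r/\Delta$. If $v(\rho)$ is the maximizer, then $2\Psi'=1/(1+\rho)-v(\rho)$, which is negative for small $\rho>0$ and positive for large $\rho$. At a minimum of $\Psi$ one has $v=1/(1+\rho)$ and $\rho=rF(v)$, which is eq.~(\ref{q}) for $\rho/(1+\rho)$. So $\Phi\ge0$ vanishes only at $\gamma=q$, and it diverges as $\gamma\to1$.

\subsection{The information about the input activity}

In this subsection $\eta=\mu+z$, where the $\mu_j$ are independent and uniformly bounded, and $\E|\eta|^2/N\to Q$. Let $\cI(k,t)$ be the information about $\eta$ in $y_t$ and in the first $k$ pairs $(A_i,\xi_i)$, and let $v(k,t)=\E|\eta-\hat\eta|^2/N$. All estimates are uniform for $k\le M$ and $t$ in a bounded interval $[0,T]$. Since $v\le Q+o(1)$, we may evaluate $\Gamma$ and $F$ at $\min(v,Q)$.

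The formula we obtain is that of \cite{BKMMZ}. We derive it because we need inputs that are not identically distributed, and outputs with both an atom and a density. The derivation combines the addition of one unit at a time \cite{RP} with adaptive interpolation \cite{BM}.

We begin by showing that
\begin{equation}
\Var\,\iota\le CN .
\label{var}
\end{equation}
Removing unit $i$ from the data lowers $\iota$ by
$$d_i=-V(\xi_i,A_i\cdot\eta)-\ln\langle e^{-V(\xi_i,A_i\cdot\eta')}\rangle,$$
where $\eta'$ is drawn from the posterior without that unit. The vector $\eta'$ is independent of $A_i$ and has the same marginal law as $\eta$. The bounds on $V$ and Jensen's inequality therefore give $\E d_i^2\le C$. Given $\eta$ and $y_t$ the units are independent, so by the Efron--Stein inequality they contribute at most $CN$ to the variance. Since $\nabla_{y}\iota=\eta-\hat\eta$, the gaussian Poincar\'e inequality bounds the contribution of $W_t$ by $CN$.

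There remains the variance of $\bar\iota(\eta)=\E[\iota|\eta]$. The score of the data with respect to $\eta$ is $W_t-\sum_iA_iV_i'$. Its $i$-th term is centered and, given $\eta$, independent of $\iota-d_i$. Hence
\begin{equation}
\nabla\bar\iota=t\,\E[\eta-\hat\eta|\eta]-\sum_i\E[A_iV'_id_i|\eta].
\end{equation}
For a unit vector $e$ one has $\E[(e\cdot A_i)^2V_i'^2|\eta]\le1/(N\Delta)$, so Cauchy--Schwarz gives $\E|\nabla\bar\iota|^2\le CN$. A variable bounded by $R$, plus a standard gaussian, has Poincar\'e constant at most $e^{4R^2}$ (Theorem 1.2 of \cite{BGMZ}), and this constant is preserved under products. This proves (\ref{var}).

Next we set
$$e_1=\E\,\big||\eta-\hat\eta|^2/N-v\big|,\qquad e_2=\E\,\tr\Sigma^2/N^2 .$$
The second identity in (\ref{immse}) gives $\int_0^Te_2\,dt\le C/N$. By the first identity and (\ref{var}), the average of $|\eta-\hat\eta_{t'}|^2/N$ over $t'\in[t,t+\tau]$ has standard deviation at most $C/(\tau\sqrt N)$, for $\tau\le1$. Also $\E|\hat\eta_{t'}-\hat\eta_t|^2=N[v(k,t)-v(k,t')]$. It follows that
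\begin{equation}
e_1\le\frac{C}{\tau\sqrt N}+C\sqrt{v(k,t)-v(k,t+\tau)} .
\label{e1}
\end{equation}
As $v$ is bounded and monotone in $t$, we get $\int_0^Te_1\,dt\to0$.

Consider now a sequence along which $e_1+e_2\to0$ and $v$ converges. For a new row $A_{k+1}$ and two posterior samples $\eta^1,\eta^2$, gaussian integration gives, as in \cite{DF},
\begin{multline}
\E_{A_{k+1}}\big|\langle e^{i\omega A_{k+1}\cdot(\eta^1-\hat\eta)}\rangle-e^{-\omega^2v/2}\big|^2\\
=\langle e^{-\omega^2|\eta^1-\eta^2|^2/2N}\rangle-2e^{-\omega^2v/2}\langle e^{-\omega^2|\eta^1-\hat\eta|^2/2N}\rangle+e^{-\omega^2v}.
\end{multline}
This vanishes in mean for every $\omega$. Moreover $|\hat\eta|^2/N=(\langle|\eta^1|^2\rangle-\tr\Sigma)/N\to Q-v$ in probability. The posterior law of the new field therefore converges in distribution to ${\cal N}(y,v)$, with $y\sim{\cal N}(0,Q-v)$.

The information $I(u;\xi)$ is continuous under weak convergence of the law of $u$ with bounded second moments. Indeed the equivocation at given $u$ is bounded and continuous, while the density of $\xi$ on $(0,\infty)$ is bounded, converges pointwise and has bounded second moment. The bound $I(u;\xi)\le\frac12\ln(1+\Var\,u/\Delta)$ gives uniform integrability. The new unit thus adds the information $\Gamma(v)+o(1)$. Since the added information is always bounded,
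\begin{equation}
\max_{k<M}\int_0^T\big|\cI(k+1,t)-\cI(k,t)-\Gamma(v(k,t))\big|\,dt\to0 .
\label{increment}
\end{equation}

We now remove the output units one by one, while increasing $t$. Take $t_M$ uniform in $[t,t+\tau]$, and set $t_{k-1}=t_k+\rho_k/M$ and $v_k=v(k-1,t_k)$. We use two choices: a constant $\rho_k=\rho\le r/\Delta$, and $\rho_k=rF(v_k)$. In both cases $\rho_k$ is a non-decreasing function of $t_k$. Each step is then an expanding map, and every $t_k$ has a density bounded by $1/\tau$. By (\ref{immse}) and (\ref{increment}), on average over $t_M$,
\begin{equation}
\cI(M,t_M)=\cI(0,t_0)+\frac NM\sum_{k=1}^M\Big[r\Gamma(v_k)-\frac{\rho_kv_k}{2}\Big]+o(N).
\end{equation}
Here the variation of $v$ within a step is negligible, because by monotonicity its integral over $t_k$ is $O(1/M)$.

With the first choice each bracket is at most $\Gamma^*(\rho)$. With the second it equals $\Gamma^*(\rho_k)$, and by convexity the mean of the brackets is at least $\Gamma^*(t_0-t_M)$. As $\cI/N$ is Lipschitz in $t$, we may let $\tau\to0$, and obtain
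\begin{equation}
\cI(M,t)=\min_{\rho\ge0}\big[\cI(0,t+\rho)+N\Gamma^*(\rho)\big]+o(N).
\label{extensive}
\end{equation}

\subsection{The posterior of the input noise}

Let $\mu$ now be known, with $|\mu|^2/N\to\Lambda$, and let $\hat z$ and $\Sigma$ be the posterior mean and covariance of $z$ given $Y$. After a rotation all components of $\mu$ are equal. Eq.~(\ref{extensive}) then applies, with $\cI(0,t)=\frac N2\ln(1+t)$. Since $\Psi$ has a unique minimum, the limit of $\cI(M,t)/N$ has right derivative $(1-q)/2$ at $t=0$.

By (\ref{lc}) and (\ref{immse}), $|\partial_tv|\le1$. Hence $v(M,0)\to1-q$, and (\ref{e1}) gives $e_1\to0$ at $t=0$. For every $\zeta>0$, the inequalities
\begin{equation}
\big|\,|\hat z|^2/N-q\,\big|\le\zeta,\qquad \big|\tr\Sigma/N-(1-q)\big|\le\zeta
\label{conc}
\end{equation}
thus hold with probability tending to one. By compactness this is uniform for bounded $|\mu|^2/N$, with $q$ evaluated at $\Lambda=|\mu|^2/N$.

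We need the probability of failure to be exponentially small. A trial is specified by the standard gaussian vector $\Omega=(\sqrt NA,z,\delta)$. Fix a small $\lambda>0$. By Markov's inequality there is a set of trials, of probability at least $1/2$, on which (\ref{conc}) holds with $\zeta/2$,
$$\|A\|\le C,\qquad |\eta|^2+|\xi|^2+\langle|\eta'|^2\rangle+\sum_i\langle(A_i\cdot\eta')^4\rangle\le CN,$$
and at most $C\sqrt\lambda N$ units are within $\sqrt\lambda$ of threshold. Here $\eta'$ is a posterior sample, and $C$ does not depend on $\lambda$.

Let $\tilde\Omega$ be within distance $\lambda\sqrt N$ of such a trial. Then $\|A-\tilde A\|\le\lambda$, and the vector of the arguments in (\ref{output}) moves by at most $C\lambda\sqrt N$. At most $C\sqrt\lambda N$ units cross the threshold. For each unit
$$|V'(\xi,u)-V'(\tilde\xi,\tilde u)|\le(|u-\tilde u|+|\xi-\tilde\xi|)/\Delta,$$
with an extra term $C(1+|u|)$ if the unit crosses. The last inequality in (\ref{lc}), with Cauchy--Schwarz for the crossing units, bounds the distance between the two posteriors:
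\begin{equation}
{\cal W}_2^2\le\big\langle|A^TV'(\xi,A\eta')-\tilde A^TV'(\tilde\xi,\tilde A\eta')|^2\big\rangle\le C\lambda^{1/4}N .
\end{equation}
Both $|\hat z|$ and $\sqrt{\tr\Sigma}$ change by at most ${\cal W}_2$. For small $\lambda$, therefore, $\tilde\Omega$ satisfies (\ref{conc}). By the gaussian isoperimetric inequality \cite{Ledoux}, eq.~(\ref{conc}) fails with probability at most $e^{-\lambda^2N/2}$.

\section{Evaluation of the information about the stimulus}

We leave the tuning curves (\ref{tuning}) aside for the moment. By a {\em code} we mean any set of mean response vectors, with any prior, independent of the weights. A code is {\em $\kappa$-regular at level $\Lambda$} if any two of its vectors satisfy
\begin{equation}
\big|\,|\mu|^2/N-\Lambda\big|\le\kappa,\qquad \mu\cdot\mu'\ge0,\qquad
\big|\,|\mu|^2-|\mu'|^2\big|\le\kappa\sqrt N\,|\mu-\mu'|,
\label{regular}
\end{equation}
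and if it can be divided into at most $e^{\kappa N}$ cells of squared diameter at most $\kappa N$.

\subsection{A finite list of stimuli}

Consider first $L\le e^{\kappa N}$ equally likely vectors obeying (\ref{regular}), with $\Lambda>0$. We fix $0<\zeta<q/6$ and put $q_\pm=q\pm2\zeta$. We then choose a small $\lambda$, and finally a much smaller $\kappa$. An event is {\em overwhelmingly likely} if it fails with probability at most $e^{-cN}$, with $c$ independent of $\kappa$ and of the code. For small $\kappa$, any $L^2$ such events hold together with overwhelming probability.

Let $\mu$ be the true vector, and $h_l=\mu_l-\mu$. The log-likelihood ratio of $\mu+h$ to $\mu$ is
\begin{equation}
H(h)=\ln\langle e^{h\cdot z-|h|^2/2}\rangle=h\cdot\hat z+\psi(h)-\tfrac12|h|^2,\qquad
\psi(h)=\ln\langle e^{h\cdot(z-\hat z)}\rangle,
\label{H}
\end{equation}
and the information is
\begin{equation}
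I=\E\cF[H],\qquad \cF[U]=-\ln\frac1L\sum_le^{U(h_l)} .
\end{equation}
The functional $\cF$ is concave and decreasing in $U$. We write $\cF_B\ge\cF$ for the same expression with the sum restricted to the ball $B=\{|h|\le\lambda\sqrt N\}$. All the values of $\cF$ and $\cF_B$ met below have second moment $O(N^2)$. Exceptional events therefore contribute exponentially small amounts to their means.

The Hessian of $\psi$ is the covariance $\Sigma_h$ of the posterior tilted by $e^{h\cdot z}$. By (\ref{lc}), $0\preceq\Sigma_h\preceq1$, so $H$ is concave and $|\nabla\psi(h)|\le|h|$. The derivative of $\tr\Sigma_h$ along a unit vector $e$ is the covariance of $e\cdot z$ with $|z-\langle z\rangle_h|^2$. Again by (\ref{lc}), it is at most $2\sqrt N$ in modulus. Hence
\begin{equation}
|\tr\Sigma_h-\tr\Sigma|\le2\lambda N\qquad(h\in B).
\label{trace}
\end{equation}

Split each vector as $h=h_\parallel+h_\perp$, parallel and orthogonal to $\mu$. The law of the random posterior is invariant under the rotations that fix $\mu$. For a given $h\in B$ we may therefore replace $h_\perp$ by $|h_\perp|e$, with $e$ uniform on the unit sphere of $\mu^\perp$ and independent of $Y$.

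The mean of a function over a sphere is fixed by its value at the center and by its Laplacian inside. Here the Laplacian along $\mu^\perp$ differs from $\tr\Sigma_h$ by at most $1$, so that
\begin{equation}
\E_e\,\psi(h_\parallel+|h_\perp|e)=\psi(h_\parallel)+\frac{|h_\perp|^2}{2(N-1)}\big[\tr\Sigma+O(\lambda N+1)\big].
\end{equation}
As a function of $e$, $\psi$ has Lipschitz constant at most $|h|^2$. Concentration on the sphere \cite{Ledoux}, together with (\ref{conc}) at a smaller tolerance, gives with overwhelming probability
\begin{equation}
\Big|H(h)-h\cdot\hat z+\frac q2|h_\perp|^2+R(h)\Big|\le\frac\zeta2|h|^2,\qquad
0\le R(h)\le\frac12|h_\parallel|^2,
\label{quadratic}
\end{equation}
where $R(h)=\frac12|h_\parallel|^2-\psi(h_\parallel)$. The error is proportional to $|h|^2$, however small $h$ is. This is what allows us to go below order $N$.

Within $B$ the parallel components are small. If $h=\mu'-\mu$ and $h'=\mu''-\mu$ are two entries in $B$, then
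$$2(h-h')\cdot\mu=|\mu'|^2-|\mu''|^2-(h-h')\cdot(h+h').$$
By (\ref{regular}), as soon as $(\lambda+\kappa/2)^2\le\zeta(\Lambda-\kappa)$,
\begin{equation}
|(h-h')_\parallel|^2\le\zeta|h-h'|^2 .
\label{tangent}
\end{equation}
Taking $h'=0$ and using (\ref{quadratic}), we find that with overwhelming probability all the entries in $B$ satisfy
\begin{equation}
h\cdot\hat z-\tfrac12q_+|h|^2\le H(h)\le h\cdot\hat z-\tfrac12q_-|h|^2 .
\label{near}
\end{equation}

The entries outside $B$ are negligible. By (\ref{regular}) one has $|h|^2\le2(\Lambda+\kappa)N$ and $|h_\parallel|/|h|\le(\kappa\sqrt N+|h|)/(2|\mu|)$, so that $|h_\perp|^2\ge|h|^2/3$. Let $\bar h=\lambda\sqrt Nh/|h|$. Since $\hat z=\E[z|x,Y]$, Jensen's inequality gives $\E e^{k\cdot\hat z}\le e^{|k|^2/2}$ for every vector $k$. Hence $\bar h\cdot\hat z\le q\lambda^2N/24$ with overwhelming probability, and (\ref{quadratic}) yields $H(\bar h)\le-q\lambda^2N/24$. As $H$ is concave and $H(0)=0$, the same bound holds for $H(h)$.

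The true stimulus contributes $1$ to the sum in $\cF_B$. For small $\kappa$ it follows that
\begin{equation}
\E\cF_B[U]\le\E\cF[U]+e^{-cN}
\label{far}
\end{equation}
for $U=\beta H$, with any fixed $\beta>0$. By a gaussian tail bound, (\ref{far}) also holds for $U=\sqrt{q_-}\,h\cdot Z-q_+|h|^2/2$, with $Z$ a standard gaussian vector.

We next replace $\hat z$ by a gaussian vector. Fix $\beta>0$ and $p>0$, and let $f(k)=\cF_B[\beta(h\cdot k-p|h|^2/2)]$, a concave function of the vector $k$. The direction of $\hat z_\perp$ is uniform, and independent of $\hat z_\parallel$ and $|\hat z_\perp|$. After averaging over this direction, $f$ is an even concave function of the radius $|\hat z_\perp|$, and so is non-increasing in it.

By (\ref{conc}) and the bound on $\E e^{k\cdot\hat z}$, the radius lies between the two values $\sqrt{q\pm\zeta}\,|Z_\perp|$ with overwhelming probability. By Jensen's inequality, the mean of $f$ increases if $\hat z_\parallel$ is replaced by $0$, and decreases if it is replaced by the standard gaussian $z_\parallel$. Therefore
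\begin{equation}
\E f(Z_\parallel+\sqrt{q+\zeta}\,Z_\perp)-e^{-cN}\le\E f(\hat z)\le\E f(\sqrt{q-\zeta}\,Z_\perp)+e^{-cN}.
\end{equation}

For centered gaussian variables $X_l$ and fixed weights $w_l\ge0$, the quantity $\E\ln\sum_lw_le^{X_l}$ does not decrease when all the $\E(X_l-X_{l'})^2$ increase. This is the Sudakov--Fernique inequality, in the form proved in \cite{Chatterjee}. By (\ref{tangent}), the increments of $h\cdot k$ have variance at most $q_+|h-h'|^2$ on the left, and at least $q_-|h-h'|^2$ on the right. Hence
\begin{equation}
\E f(\sqrt{q_+}\,Z)-e^{-cN}\le\E f(\hat z)\le\E f(\sqrt{q_-}\,Z)+e^{-cN}.
\label{gauss}
\end{equation}

The gaussian channel has the log-likelihood ratio $H_\gamma=\sqrt\gamma\,h\cdot Z-\gamma|h|^2/2$, and $\Iin(\gamma)=\E\cF[H_\gamma]$. The coefficients in (\ref{near}) and (\ref{gauss}) do not quite match this form. We correct for this with the bound of mismatched decoding \cite{MKLS}: for any channel and any $\beta>0$, $\E\cF[\beta H]\le\E\cF[H]$. This is Gibbs' inequality, applied to the posterior raised to the power $\beta$ and normalized.

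Take $\beta=q_-/q_+$, $\gamma_+=q_+^2/q_-$ and $\gamma_-=q_-^2/q_+$. Up to exponentially small terms, eqs.~(\ref{near}), (\ref{far}) and (\ref{gauss}) give
\begin{align}
I&\le\E\cF_B[h\cdot\hat z-\tfrac12q_+|h|^2]\le\E\cF[\sqrt{q_-}\,h\cdot Z-\tfrac12q_+|h|^2]
=\E\cF[\beta H_{\gamma_+}]\le\Iin(\gamma_+),\label{upper}\\
I&\ge\E\cF[\beta H]\ge\E\cF_B[\beta(h\cdot\hat z-\tfrac12q_-|h|^2)]
\ge\E\cF[\beta(\sqrt{q_+}\,h\cdot Z-\tfrac12q_-|h|^2)]=\Iin(\gamma_-).\label{lower}
\end{align}
Both $\gamma_+$ and $\gamma_-$ tend to $q$ as $\zeta\to0$.

\subsection{The limit of large noise}

If $\Lambda=0$ the argument for (\ref{tangent}) fails. This case includes the crossover from the linear rise to saturation, where $|\mu|$ is of order one. We reduce it to the previous case by revealing a small part of the noise.

Write $z=w+\sqrt{1-\tau}\,z'$, with $w\sim{\cal N}(0,\tau)$ in each component. Given $w$, we have the same model with the vectors $(\mu_l+w)/\sqrt{1-\tau}$ and the parameters $b/\sqrt{1-\tau}$ and $\Delta/(1-\tau)$. Its level is $t=\tau/(1-\tau)>0$, and its root $q_\tau$ tends to $q$ as $\tau\to0$.

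Fix $\tau$, and let $\kappa'$ be the tolerance required above for this model. Since $|\mu_l|^2\le\kappa N$, for small $\kappa$ all differences lie in $B$. Gaussian tail bounds on $|w|^2$ and on $w\cdot(\mu_l-\mu_{l'})$ show that (\ref{regular}) holds with $\kappa'$, with overwhelming probability. The upper bound then follows from (\ref{upper}) and from $I\le I(x;Y|w)$.

For the lower bound let $H^w$ be the log-likelihood ratio given $w$, so that $e^{H(h)}=\E[e^{H^w(h)}|x,Y]$. As after eq.~(\ref{H}), the log-likelihood given $w$ is a concave function of $\mu+w$, with Hessian of norm at most $1/(1-\tau)$. Thus $H^w(h)$ is Lipschitz in $w$ with constant $|h|/(1-\tau)$, and (\ref{lc}) applies to the posterior of $w/\sqrt\tau$:
\begin{equation}
H(h)\le\E[H^w(h)|x,Y]+\frac t2\,\frac{|h|^2}{1-\tau}.
\end{equation}
Since $\cF$ is concave and decreasing, for every $\beta>0$
$$I\ge\E\cF[\beta H]\ge\E\cF\Big[\beta\Big(H^w+\frac t2\frac{|h|^2}{1-\tau}\Big)\Big].$$
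There are no entries outside $B$. The chain (\ref{lower}) therefore applies to the rescaled model, with $q_-$ replaced by $q_--t$ throughout, also in $\beta$. The gaussian information of the rescaled list is $\Iin(\gamma/(1-\tau))$. Taking $\tau$ and $\zeta$ small, we again bound $I$ by values of $\Iin$ at points arbitrarily close to $q$.

\subsection{General stimulus sets}

Take any $\kappa$-regular code, with prior $\pi$. If $x$ and $x'$ lie in the same cell, data processing gives
$$\int\frac{p(Y|x)^2}{p(Y|x')}\le e^{|\mu(x)-\mu(x')|^2}\le e^{\kappa N}.$$
For $x$ in a cell $D$ we use $p(Y)\ge\pi(D)\,p(Y|D)$ and the convexity of $1/p$. Summing over the cells,
\begin{equation}
\E e^{\iota}\le e^{2\kappa N}.
\label{chi}
\end{equation}
The same holds for the gaussian channel with $\gamma\le1$.

By (\ref{coding}), replacing the code by a random list of $L$ of its vectors lowers each information by at most $\E e^\iota/L$, and never raises it. We take $L=\lfloor e^{5\kappa N}\rfloor$. The list inherits (\ref{regular}), and the two previous subsections apply to it if $\kappa$ is small. We have proved the following result.

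{\em For every $\Lambda\ge0$ and $0<\zeta<q$ there is $\kappa>0$ such that, for all large $N$, every code that is $\kappa$-regular at level $\Lambda$ satisfies}
\begin{equation}
\Iin(q-\zeta)-e^{-\kappa N}\ \le\ I\ \le\ \Iin(q+\zeta)+e^{-\kappa N},
\label{sandwich}
\end{equation}
{\em whatever its prior, with $q$ the root of eq.~(\ref{q}).}

\subsection{Continuous and discrete stimuli}

We return to the model (\ref{tuning}). Passing to subsequences, we may suppose that $\Lambda_1\to\Lambda$ and $N^{-1}\ln K\to R\in[0,\infty]$.

Suppose first that $\Lambda=0$ or $R=0$. We claim that, for each $\kappa$, the code is $\kappa$-regular except with exponentially small probability. If $\Lambda=0$ then $a\to0$, and this is immediate.

If $R=0$, the cells are obtained by cutting each of the $K$ circles into a fixed number of arcs. The mean rates are non-negative, so $\mu\cdot\mu'\ge0$. For two correlates $s,s'$, the rates $f_x=\mu_j(x)$, as functions of the quenched variables of unit $j$, span a fixed space of bounded functions of dimension at most $4m+3$. Apply Hoeffding's inequality to the products of an orthonormal basis. For any $\kappa'>0$, except with probability $e^{-cN}$, all $f,\tilde f$ in this space satisfy
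$$\Big|\frac1N\sum_jf(j)\tilde f(j)-\E f\tilde f\Big|\le\kappa'\sqrt{\E f^2\,\E\tilde f^2}.$$
The choice $f=\tilde f=f_x$ gives the first condition in (\ref{regular}). For the third, take $f=f_x-f_{x'}$ and $\tilde f=f_x+f_{x'}$. Then $\E f\tilde f=0$, while the choice $\tilde f=f$ gives $(1-\kappa')N\E f^2\le|\mu-\mu'|^2$. A union bound over the $K^2$ pairs proves the claim.

All the informations are at most $CN$, so (\ref{sandwich}) survives the average over the tuning curves, with an error $e^{-cN}$. A single input unit already gives $\Iin(q)\ge ca^2\ge e^{-o(N)}$. The concavity of $\Iin$ then yields
\begin{equation}
I=(1+o(1))\,\Iin(q)\qquad\text{if $a\to0$ or $\ln K=o(N)$.}
\label{renorm}
\end{equation}
By (\ref{chi}), $\Iin(q)=o(N)$ in this case. The minimizer of $\Iin(\gamma)+N\Phi(\gamma)$ therefore tends to $q$, and the minimum is also $(1+o(1))\Iin(q)$.

Suppose now that $\Lambda>0$ and $R>0$. Revealing $\vartheta$ changes the informations by at most $I(\vartheta;\eta|s)=O(\ln N)$, since for given $s$ the code lies in a subspace of fixed dimension. Given $\vartheta$ and the $\vartheta_j^0$, the $K$ vectors are independent samples of a vector $\mu$ with independent components. Let $i_1(\gamma)=I(\mu_j;\sqrt\gamma\mu_j+z_j|\vartheta-\vartheta_j^0)$. By the chain rule,
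$$\cI(0,\rho)/N\to\tfrac12\ln(1+\rho)+i_1\big(\rho/(1+\rho)\big).$$
The information density between $\mu$ and $Y$ is that between $\eta$ and $Y$, minus the same quantity given $\mu$. We apply (\ref{var}) and (\ref{extensive}) to both terms. Divided by $N$, their difference converges in mean to
\begin{equation}
i_\infty=\min_\gamma\,[\,i_1(\gamma)+\Phi(\gamma)\,]>0 .
\end{equation}
Eq.~(\ref{coding}) now gives $I/N\to\min(R,i_\infty)$. In the same way $\Iin(\gamma)/N\to\min(R,i_1(\gamma))$, uniformly in $\gamma\le1$ by monotonicity. Since $\min\Phi=0$, the minimum of $\Iin/N+\Phi$ also tends to $\min(R,i_\infty)$.

The two cases combine into the final expression. {\em For any number $K$ of correlates, and any amplitude $a$ allowed in Sec.~II,}
\begin{equation}
I=(1+o(1))\,\min_{0\le\gamma<1}\big[\,\Iin(\gamma)+N\Phi(\gamma)\,\big],
\label{final}
\end{equation}
{\em where $\Phi$ is given by eq.~(\ref{Phi}) with $Q=1+\Lambda_1$.}

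\section{Results from the linear to the asymptotic regime}

Eq.~(\ref{final}) can be compared directly with the replica calculation. In units $\sigma=g=1$, set $v=z_0-z_1$ and $\rho=2\tilde z_1$ in the final formula of \cite{DT02}. The function $\Gamma_1$ used there is the entropy of $\xi$ given $y$, up to a constant, and so differs from $\Gamma(v)$ by a constant. The terms labelled $A$ add up to $\min\Psi$. Those labelled $B$ give a stationary value of $\Psi(\rho)+\frac12(\Lambda_1-\Lambda_2)\rho/(1+\rho)$. The result of \cite{DT02} is thus a stationary value of
\begin{equation}
\tfrac12N\gamma(\Lambda_1-\Lambda_2)+N\Phi(\gamma).
\end{equation}
This is the bracket in (\ref{final}), with $\Iin$ replaced by its tangent at $\gamma=0$. By concavity the earlier formula is an asymptotic upper bound. At fixed $K$ and $a$ it is of order $N$, while the information is at most of order $\ln N$.

For fixed $K$ the code lies in a subspace of dimension $d\le K(2m+1)+1$, and (\ref{immse}) gives $\Iin'(\gamma)\le d/(2\gamma)$. The bounds (\ref{sandwich}) then fix the information with a vanishing absolute error:
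\begin{equation}
I=\Iin(q)+o(1).
\label{absolute}
\end{equation}
The output curve is the input curve with $\sigma^2$ replaced by $\sigma^2/q$. We consider three parts of it.

In the initial rise, $Na^2\to0$, eq.~(\ref{immse}) shows that $\Iin$ is asymptotically equal to its tangent, so that
\begin{equation}
I=(1+o(1))\,\tfrac12\,qN(\Lambda_1-\Lambda_2).
\end{equation}
In the limit of linear units, $b\to\infty$, eq.~(\ref{q}) becomes $q(\Delta+1-q)=r(1-q)$. If also $\Delta\to0$, then $q\to\min(r,1)$. For $M\le N$ one recovers the value $M(\Lambda_1-\Lambda_2)/2$ found in \cite{DT02}.

For purely discrete stimuli, $m=0$, consider given tuning curves and $a\to0$. Let $D_{\min}$ be the smallest distance between the $K$ vectors, and suppose $D_{\min}\to\infty$. The equivocation of the gaussian channel is governed by the error between the closest pair, and equals $\exp[-(\gamma+o(1))D_{\min}^2/8]$. Since $D_{\min}^2=o(N)$, the error in (\ref{sandwich}) is negligible even on this scale. The ceiling is approached as
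\begin{equation}
\ln K-I=\exp\big[-(q+o(1))\,D_{\min}^2/8\big].
\label{ceiling}
\end{equation}

For $m\ge1$ and fixed $a$, the $K$ circles are at distances of order $\sqrt N$ from one another, so $s$ is identified. For independent units and a uniform angle, the information about the angle is $\frac12\ln(2\pi{\cal J}/e)+o(1)$, where ${\cal J}$ is the total Fisher information \cite{CB,BN}. Eq.~(\ref{absolute}) gives
\begin{equation}
I=\ln K+\frac12\ln\frac{2\pi q{\cal J}}{e}+o(1),\qquad
{\cal J}=Na^2\,\E\varepsilon^2\,\frac{m^2}{4m-1}\,\frac1{2^{4m}}\binom{4m}{2m}.
\end{equation}

The loss from input to output can now be read off. In the initial rise it is the fraction $1-q$ of the input information. At fixed amplitude it tends to zero for discrete stimuli. In presence of an angle it tends to $\frac12\log_2(1/q)$ bits, for every fixed $K$. The insensitivity of the loss to the structure of the stimulus, reported in \cite{DT02}, is therefore a property of the linear regime. What holds along the whole curve is the renormalization of the noise, which depends on the code only through $\Lambda_1$.

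Finally, some bound on the entropy of the code is needed in (\ref{sandwich}). Since $\Phi'(q)=0$ and $i_1'(q)>0$, one has $i_\infty<i_1(q)$. For fixed $a$ and $K=e^{RN}$ with $R>i_\infty$, the information is smaller than $\Iin(q)$ by a finite fraction, and the full minimum in (\ref{final}) is required.

\section{Discussion}

We have evaluated the information that a threshold-linear layer carries about continuous and discrete stimuli, to all orders in the input signal. Unless the stimulus set is exponentially large, the random weights, the threshold and the output noise act together as an increase of the input noise variance by the factor $1/q$.

Previous rigorous studies of random layers have mostly concerned extensive quantities. Eq.~(\ref{extensive}) is due, for identically distributed inputs, to Barbier et al.\ \cite{BKMMZ}, following work on the linear case such as \cite{RP}. The idea that the gaussian information curve of the input determines the information in output was put forward by Reeves \cite{Reeves} at order $N$, as a conjecture for non-gaussian networks. A subextensive regime was solved in \cite{LBM}, for sparse independent inputs without input noise and with $M=o(N)$. Log-concavity has been used to prove replica symmetry \cite{BPS}, and finite-dimensional posterior marginals are described in \cite{SS}. The new step here is the comparison (\ref{sandwich}), which resolves a subextensive signal against an extensive amount of hidden noise.

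A second line of work has followed the Fisher information, or its linear part, through layered networks \cite{RvR,ZPLS}. That quantity describes the discrimination of nearby stimuli, whereas (\ref{sandwich}) also covers discrete correlates, weak signals and stimuli of growing dimension. For linear measurements, the equivalence of a random projection to a lower signal-to-noise ratio is known as noise folding \cite{AE}. There it follows from whitening the gaussian outputs. Eq.~(\ref{q}) gives the corresponding factor in presence of a threshold, where the outputs are not gaussian.

Some limitations remain. The proof uses the rotational symmetry of gaussian weights, and does not cover a truly diluted connectivity. It requires $M$ proportional to $N$, and gives no explicit rate of convergence. The exponent in (\ref{ceiling}) is established for weak tuning, and we have not determined it at fixed amplitude. A threshold in the input units would destroy the log-concavity of the posterior, and its effect on the output information remains open.

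\end{document}
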